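\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grade}{grade}

\begin{document}

\title{Dominance of multiplicity sequences and integral dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B22, 13H15; Secondary 13A30, 13D40}
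\keywords{Multiplicity sequence, Segre numbers, reduction, integral dependence, Rees valuation, {\L}ojasiewicz exponent}

\begin{abstract}
Let $I\subset J$ be proper ideals in an equidimensional and universally catenary Noetherian local ring of dimension $d$. We prove that their multiplicity sequences satisfy $\sum_{i\le k}c_i(I)t^{k-i}\ge\sum_{i\le k}c_i(J)t^{k-i}$ for all $k\le d$ and all $t\ge\tau(J)$, where $\tau(J)$ is an explicit threshold that does not depend on $I$. For any one $t>\tau(J)$, equality in the single case $k=d$ holds if and only if $J$ is integral over $I$. We also show that these inequalities are optimal in regular local rings.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that integral dependence of arbitrary ideals can be decided by one inequality between two numbers, as it can for ideals of finite colength.

Let $I\subset J$ be proper ideals in an equidimensional and universally catenary Noetherian local ring $(R,\m)$ of dimension $d$. If both are $\m$-primary, then $e(I,R)\ge e(J,R)$, and Rees proved in 1961 that equality holds exactly when $J$ is integral over $I$ \cite{R}. B\"oger treated equimultiple ideals \cite{B}. For arbitrary ideals, Flenner and Manaresi \cite{FM} and Katz and Validashti \cite{KV} gave criteria that involve multiplicities of localizations.

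Localization can be avoided by using the multiplicity sequence $c_0(I),\dots,c_d(I)$ of Achilles and Manaresi \cite{AM}, which in the analytic case is the sequence of Segre numbers \cite{AR}. Ciuperc\u a showed that it depends only on the integral closure of $I$ \cite{C}. The converse is due to Gaffney and Gassler in the analytic case \cite{GG}. In 2020, Polini, Trung, Ulrich, and Validashti proved it in general, in the following form \cite[4.2]{PTUV}: if $c_i(I)\le c_i(J)$ for \emph{every} $i$, then $J$ is integral over $I$.

Since then, Cid-Ruiz, Polini, and Ulrich \cite{CPU} have extended the lexicographic semicontinuity theorem of \cite{GG} to the algebraic setting, where they also compare pairs of ideals. They showed moreover that polar and polar-Segre multiplicities cannot replace the multiplicity sequence. Cid-Ruiz and Cutkosky \cite{CC} reproved the specialization theorem behind \cite{PTUV} and located an entry of the sequence that must jump. Further criteria are available in graded or projective settings \cite{DRT,DRT2,Ci} and under hypotheses on associated graded rings \cite{FJ}.

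Unlike the Hilbert-Samuel multiplicity, the individual numbers $c_i$ do not reverse inclusions. The lexicographic order says that the first entry in which the two sequences differ is larger for $I$, but it does not limit how far the later entries can drop. This suggests the following question.

\begin{question}\label{Q}
Which linear inequalities hold between the multiplicity sequences of $I\subset J$? Does a single one of them detect integral dependence?
\end{question}

We answer this question in terms of the number
\[
\tau(J)=\max\{\,v(J)/v(\m)\mid v \text{ is a Rees valuation of } \m J \text{ centered on }\m\,\}.
\]
It is the {\L}ojasiewicz exponent if $J$ is $\m$-primary, and it equals $\delta$ if $J$ is generated by forms of degree $\delta$ in a standard graded ring and is not nilpotent. We prove in Theorem~\ref{dom} that
\begin{equation}\label{intro}
\sum_{i=0}^k c_i(I)\,t^{k-i}\ \ge\ \sum_{i=0}^k c_i(J)\,t^{k-i}
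\qquad\text{for all } 0\le k\le d \text{ and all } t\ge\tau(J).
\end{equation}
We deduce in Theorem~\ref{ID} that, for any one $t>\tau(J)$,
\[
J \text{ is integral over } I
\quad\Longleftrightarrow\quad
\sum_{i=0}^d c_i(I)\,t^{d-i}\ \le\ \sum_{i=0}^d c_i(J)\,t^{d-i}.
\]
Thus the $d+1$ inequalities assumed in \cite{PTUV} can be replaced by one positive combination of them, with coefficients that do not depend on $I$. For $\m$-primary ideals this is Rees' theorem. The lexicographic comparison is the limiting case $t\to\infty$ of \eqref{intro}.

The proof rests on two facts. First, for a positive integer $t$ one has $e(J+\m^t,R)\le\sum c_i(J)t^{d-i}$, with equality precisely when $t\ge\tau(J)$. This gives the case $k=d$ of \eqref{intro}. Second, the partial sum with $k=d-1$ can be compared with the colengths of the ideals $(J+\m^t)^n+(J^n:\m^\infty)$ on a general hyperplane section, and these colengths reverse inclusions. We use neither the main theorem of \cite{PTUV} nor a specialization theorem.

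In the last section we show that \eqref{intro} is optimal. In a regular local ring, and for a positive integer $t$, every linear inequality valid for all pairs with $\tau(J)\le t$ is a nonnegative combination of those in \eqref{intro}. In particular, some dependence on $J$ is unavoidable. We do not know whether \eqref{intro} has an analogue for general families of ideals.

\section{Preliminaries}

Here we fix notation, list the results we quote, and prove two facts about Hilbert functions that hold in any Noetherian local ring.

Throughout, $(R,\m,\kappa)$ is a Noetherian local ring of dimension $d$, and $I$ and $J$ are proper ideals. We write $\lambda$ for length, $\overline I$ for the integral closure, $F(I)=\bigoplus_v I^v/\m I^v$ for the special fiber ring, and $\ell(I)$ for its dimension. For $I\subset J$, the ideal $J$ is integral over $I$ if and only if $I$ is a reduction of $J$, that is, $J^{n+1}=IJ^n$ for $n\gg0$. If $\kappa$ is infinite, a \emph{general element} of an ideal $\bb$ is one whose image in $\bb/\m\bb$ lies in a suitable dense open set. The empty set has dimension $-\infty$.

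Let $G=G_I(R)=\bigoplus_v G_v$, with $G_v=I^v/I^{v+1}$. The \emph{multiplicity sequence} $c_i(I)=c_i(I,R)$ is defined by the requirement that, for $r,s\gg0$,
\[
h_I(r,s):=\sum_{v=0}^s\lambda(G_v/\m^{r+1}G_v)=\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\,i!}\,r^{d-i}s^i+\text{terms of lower degree}.
\]
The indexing is that of \cite{PTUV}. For $0\le k\le d$ we set
\[
P_k(I,t)=\sum_{i=0}^k c_i(I)\,t^{k-i}\qquad\text{and}\qquad P(I,t)=P_d(I,t).
\]
Passing to $R(z)=R[z]_{\m R[z]}$ makes the residue field infinite. It does not affect multiplicity sequences, Hilbert-Samuel multiplicities, or integral dependence, and it preserves the property of being equidimensional and universally catenary.

We need the following basic properties, which go back to \cite{AM}; see \cite[Section 2, especially 2.2 and 2.4]{PTUV}.

\begin{proposition}\label{known}
\begin{enumerate}[\rm (a)]
\item One has $c_0(I)=\sum\lambda(R_\p)\,e(R/\p)$, where $\p$ ranges over the primes containing $I$ with $\dim R/\p=d$. Moreover, $c_i(I)=0$ if $i<d-\dim R/I$ or $i>\ell(I)$, and $c_d(I)=e(I,R)$ if $I$ is $\m$-primary.
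\item If $\dim R/(0:I^\infty)=d$, then $c_i(I,R)=c_i(I,R/(0:I^\infty))$ for $i\ge1$.
\item If $\kappa$ is infinite, $\grade I\ge1$, and $g$ is a general element of $I$, then $c_i(I,R)=c_{i-1}(I,R/(g))$ for $i\ge1$.
\item If $R$ is equidimensional and catenary and $h=\hgt I$, then $c_h(I)=\sum e(I,R_\p)\,e(R/\p)$, where $\p$ ranges over the primes of height $h$ containing $I$.
\end{enumerate}
\end{proposition}

Suppose that $R$ is equidimensional and universally catenary. Then so is $R/(x)$ for every parameter $x$, and the associated graded ring of every proper ideal is equidimensional of dimension $d$ \cite[Section 5.4]{SH}. Rees' theorem, as stated in the introduction, holds in such rings.

We will apply the Artin-Rees Lemma over the Noetherian ring $G$ in the following form. For every finitely generated $G$-module $N$,
\begin{equation}\label{ARees}
H^0_\m(N)\cap\m^cN=0\qquad\text{for } c\gg0 .
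\end{equation}

\begin{lemma}\label{count}
For every positive integer $t$,
\[
\sum_{v=0}^{n-1}\lambda\big(G_v/\m^{t(n-v)}G_v\big)=P(I,t)\,\frac{n^d}{d!}+o(n^d).
\]
\end{lemma}

\begin{proof}
The ring $\mathcal G=\bigoplus_{u,v}\m^uG_v/\m^{u+1}G_v$ is a standard bigraded $\kappa$-algebra of dimension $d$, and the left-hand side equals $\sum_{u+tv<tn}\dim_\kappa\mathcal G_{uv}$. Pass to a monomial initial ideal and take a filtration whose factors are defined by monomial primes. This shows that $\mathcal G$ has the Hilbert function of a finite direct sum of shifted polynomial rings, each with $a$ variables of degree $(1,0)$ and $b$ variables of degree $(0,1)$ for some $a,b$ with $a+b\le d$.

Such a summand contributes to $h_I(r,s)$ a polynomial with leading form $r^as^b/(a!\,b!)$. Hence $c_i(I)$ is the number of summands with $(a,b)=(d-i,i)$. Its contribution to the left-hand side is the number of lattice points in a simplex, which is asymptotic to $t^an^{a+b}/(a+b)!$. The formula follows by summation.
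\end{proof}

General hyperplane sections are known to preserve $c_i$ for $i\le d-2$; see \cite{GG} and \cite[Theorem A]{CC}. What we need in addition is a description of the change in $c_{d-1}$ in terms of saturated powers.

\begin{proposition}\label{section}
Assume that $d\ge1$ and that $\kappa$ is infinite. Let $x$ be a general element of $\m$ and set $R'=R/(x)$.
\begin{enumerate}[\rm (a)]
\item The length $\mu_I(n):=\lambda((I^n:x)/I^n)$ is finite and equals $\lambda\big((I^n:\m^\infty)R'/I^nR'\big)$.
\item One has $c_i(I,R')=c_i(I,R)$ for $i\le d-2$, and
\[
\mu_I(n)=\big(c_{d-1}(I,R')-c_{d-1}(I,R)\big)\frac{n^{d-1}}{(d-1)!}+o(n^{d-1}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Set $T=H^0_\m(G)$, $M=G/T$, and $G'=G_{IR'}(R')$. As $x$ is general, $\dim R'=d-1$. Since no associated prime of the Noetherian ring $M$ contains $\m$, the element $x$ is a nonzerodivisor on $M$. It is also superficial for $\m M$, because its initial form avoids those associated primes of $G_{\m M}(M)$ that do not contain the image of $\m/\m^2$. Therefore
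\begin{equation}\label{sup}
\m^{r+1}M:_Mx=\m^rM\qquad\text{for } r\gg0;
\end{equation}
see \cite[Section 8.5]{SH}.

(a) The module $0:_{G_v}x$ lies in $T_v$, so it has finite length. The $I$-adic filtration of $R/I^n$ now shows that $\mu_I(n)$ is finite. It follows that $(I^n:x)/I^n=0:_Hx$, where $H=H^0_\m(R/I^n)$, and that $x$ is a nonzerodivisor modulo $I^n:\m^\infty$. Hence $H/xH\cong(I^n:\m^\infty)R'/I^nR'$. Finally, $\lambda(H/xH)=\lambda(0:_Hx)$ because $H$ has finite length.

(b) Write $\mu=\mu_I$. We compare the two surjections
\[
G/xG\longrightarrow M/xM\qquad\text{and}\qquad G/xG\longrightarrow G'.
\]
The first has kernel $T/xT$, and $\lambda(T_v/xT_v)=\lambda(0:_{G_v}x)$. Let $C$ be the kernel of the second. Multiplication by $x$ on $0\to G_v\to R/I^{v+1}\to R/I^v\to0$ gives an exact sequence
\[
0\to 0:_{G_v}x\to (I^{v+1}:x)/I^{v+1}\to (I^v:x)/I^v\to C_v\to0 .
\]
Thus $\lambda(C_v)=\lambda(T_v/xT_v)-\mu(v+1)+\mu(v)$.

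Both kernels lie in $H^0_\m(G/xG)$. By \eqref{ARees} they meet $\m^{r+1}(G/xG)$ trivially for $r\gg0$. Computing $\lambda(G_v/(x,\m^{r+1})G_v)$ in two ways, we obtain for such $r$ and all $v$
\[
\lambda(G'_v/\m^{r+1}G'_v)=\lambda\big(M_v/(x,\m^{r+1})M_v\big)+\mu(v+1)-\mu(v).
\]
By \eqref{sup} and \eqref{ARees}, again for $r\gg0$ and all $v$,
\[
\lambda\big(M_v/(x,\m^{r+1})M_v\big)=\lambda(\m^rM_v/\m^{r+1}M_v)=\lambda(\m^rG_v/\m^{r+1}G_v).
\]
Summing over $0\le v\le s$ yields
\[
h_{IR'}(r,s)=h_I(r,s)-h_I(r-1,s)+\mu(s+1).
\]
Hence $\mu$ is eventually a polynomial of degree at most $d-1$. Comparing the terms of degree $d-1$ proves (b).
\end{proof}

\section{The truncation formula}

In this section $R$ is equidimensional and universally catenary. Our goal is Theorem~\ref{trunc}, which determines when $P(J,t)$ is the multiplicity of $J+\m^t$.

Let $Y$ be the blowup of $\Spec R$ along $\m J$, and let $Y_0$ be its closed fiber. The ideals $\m\OO_Y$ and $J\OO_Y$ are invertible. They define morphisms $p$ and $p'$ from $Y_0$ to the projective spaces of $\m/\m^2$ and $J/\m J$, and $(p,p')$ is a closed embedding. Every irreducible component of $Y_0$ has codimension one in $Y$, so it is a component of the exceptional divisor $\Proj G_{\m J}(R)$. It therefore has dimension $d-1$.

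Let $\eta$ be a generic point of $Y_0$. The ring $\OO_{Y,\eta}$ is one-dimensional. Normalizing its quotients by minimal primes and localizing at maximal ideals gives finitely many discrete valuations. As $\eta$ varies, these are the Rees valuations of $\m J$ centered on $\m$ \cite[Chapter 10]{SH}. We define
\[
\tau(J)=\max_v\ \frac{v(J)}{v(\m)},
\]
where $v$ ranges over these valuations. If $J$ is nilpotent, then $Y$ is empty and we set $\tau(J)=0$.

Now fix a positive integer $t$ and put $K=J+\m^t$. Let $\pi:Z\to Y$ be the blowup of $K\OO_Y$. Then $Z$ is the blowup of $\Spec R$ along $\m JK$, and we denote its closed fiber by $Z_0$. Let $A\subset Z$ be defined by the ideal $J\OO_Z\cdot(K\OO_Z)^{-1}$, and consider the closed set
\[
B=B_t(J)=\pi(A\cap Z_0)\subset Y_0 .
\]
If $\bb$ is one of the ideals $\m$ and $J$, and $x\in\bb$, we let $H_x\subset Y$ be defined by $x\cdot(\bb\OO_Y)^{-1}$. On $Y_0$ this is the preimage of a hyperplane under $p$ or $p'$. For general $x$ it misses any given finite subset of $Y_0$.

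\begin{lemma}\label{bad}
\begin{enumerate}[\rm (a)]
\item One has $t\ge\tau(J)$ if and only if $\dim B\le d-2$.
\item Assume that $d\ge 1$ and that $\kappa$ is infinite. Let $x$ be a general element of $\m$ or of $J$, and set $R'=R/(x)$. Then $B_t(JR')=B\cap H_x$, and this set has dimension at most $\dim B-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in Y_0$ and $\OO=\OO_{Y,y}$. The fiber $\pi^{-1}(y)$ is $\Proj F(K\OO)$, and its intersection with $A$ is defined by the image of $J$ in degree one. Hence $y\notin B$ if and only if $J\OO$ is a reduction of $K\OO$, that is, $\m^t\OO\subset\overline{J\OO}$. For a generic point $y$ of $Y_0$, this means that $t\,v(\m)\ge v(J)$ for all valuations $v$ attached to $y$. Thus $t\ge\tau(J)$ if and only if $B$ contains no component of $Y_0$.

(b) The schemes $Y'$ and $Z'$ constructed from $R'$ are closed subschemes of $Y$ and $Z$, and the analogue of $A$ is $A\cap Z'$. As a set, $Z'$ is the closure of $\pi^{-1}(H_x)\setminus V(J\OO_Z)$.

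We claim that $Z'=\pi^{-1}(H_x)$ as sets. The components of $\pi^{-1}(H_x)$ have codimension at most one in $Z$. If one of them were contained in the Cartier divisor $V(J\OO_Z)$, it would be a component of that divisor. But each component of $V(J\OO_Z)$ meets $Z_0$, by properness, and so is not contained in $\pi^{-1}(H_x)$ for general $x$. This proves the claim, and hence
\[
B_t(JR')=\pi\big(A\cap Z_0\cap\pi^{-1}(H_x)\big)=B\cap H_x .
\]
The bound on the dimension holds because $H_x$ contains no component of $B$.
\end{proof}

The construction of $B$ commutes with the flat base change $R\to R(z)$. By Lemma~\ref{bad}(a), this base change does not affect the condition $t\ge\tau(J)$.

\begin{lemma}\label{cut}
Assume that $\kappa$ is infinite and $\grade J\ge1$, and let $g$ be a general element of $J$. Then $e(K,R)\le e(K,R/(g))$, with equality if and only if $\dim p(B)\le d-2$.
\end{lemma}

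\begin{proof}
Choose $y_2,\dots,y_d\in K$ that generate a reduction of $K/(g)$. Since $g$ is a nonzerodivisor,
\[
e(K,R/(g))=e((y_2,\dots,y_d),R/(g))=e((g,y_2,\dots,y_d),R)\ge e(K,R).
\]
By Rees' theorem, equality holds if and only if $g$ is one of $d$ generators of a reduction of $K$. Equivalently, the image of $g$ in $F(K)_1$ lies in no minimal prime of $F(K)$ of dimension $d$. As $g$ is general in $J$, this means that $\dim W\le d-2$, where $W\subset\Proj F(K)$ is defined by the image of $J$ in $F(K)_1$.

It remains to show that $\dim W=\dim p(B)$. Let $\rho$ be the natural morphism from $Z$ to the blowup of $\Spec R$ along $K$. It is proper, and it is an isomorphism over the dense open complement of $V(J)$. Hence $\rho$ is surjective, and it maps $A\cap Z_0=\rho^{-1}(W)$ onto $W$. The coordinates of $\rho$ are the sections of $K\OO_Z$ given by generators of $J$ and by the monomials of degree $t$ in generators of $\m$. The former vanish along $A$. So on $A\cap Z_0$ the map $\rho$ is $p\circ\pi$ followed by the $t$-th Veronese embedding, and the claim follows.
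\end{proof}

\begin{theorem}[\bf Truncation Formula]\label{trunc}
Let $R$ be an equidimensional and universally catenary Noetherian local ring, $J$ a proper ideal, and $t$ a positive integer. Then
\[
e(J+\m^t,R)\le P(J,t),
\]
and equality holds if and only if $t\ge\tau(J)$.
\end{theorem}

\begin{proof}
We may assume that $\kappa$ is infinite, and we use induction on $d$. If $J$ is nilpotent, in particular if $d=0$, then $\tau(J)=0$ and both sides equal $e(R)t^d$.

Suppose that $J$ is not nilpotent. Replacing $R$ by $R/(0:J^\infty)$ removes exactly the minimal primes that contain $J$. By the associativity formula and Proposition~\ref{known}(a),(b), it lowers both sides by $c_0(J)t^d$. It does not change $Y$, since $(\m J)^n\cap(0:J^\infty)=0$ for $n\gg0$. We may therefore assume that $\grade J\ge1$.

Let $g$ be a general element of $J$ and set $R'=R/(g)$. As $c_0(J)=0$, Proposition~\ref{known}(c) gives $P(JR',t)=P(J,t)$. By Lemma~\ref{cut} and the induction hypothesis,
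\[
e(K,R)\le e(K,R')\le P(J,t).
\]
By the same lemma, the induction hypothesis, and Lemma~\ref{bad}, both inequalities are equalities if and only if
\begin{equation}\label{two}
\dim p(B)\le d-2\qquad\text{and}\qquad\dim (B\cap H_g)\le d-3 .
\end{equation}

We must show that \eqref{two} is equivalent to $\dim B\le d-2$. The latter implies \eqref{two} by Lemma~\ref{bad}(b). Conversely, suppose that $B$ has a component $C$ of dimension $d-1$. If $p'(C)$ is a point, then $p$ is finite on $C$ and $\dim p(C)=d-1$. Otherwise $p'(C)$ meets every hyperplane, so $C\cap H_g$ is nonempty and has dimension at least $d-2$. In both cases \eqref{two} fails.
\end{proof}

The theorem allows one to test the condition $t\ge\tau(J)$ without computing any valuation. We use it to identify $\tau(J)$ in two cases.

\begin{corollary}\label{tau}
Let $R$ and $J$ be as in Theorem~\ref{trunc}.
\begin{enumerate}[\rm (a)]
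\item For every integer $q\ge1$, one has $\tau(J^q)=q\,\tau(J)$ and $c_i(J^q)=q^ic_i(J)$.
\item If $J$ is $\m$-primary, then $\tau(J)=\inf\{a/q\mid a,q\ge 1,\ \m^a\subset\overline{J^q}\}$.
\item Suppose that $R$ is the localization of a standard graded algebra $S$ over a field at $S_+$. If $J$ is generated by forms of degree $\delta$ and is not nilpotent, then $\tau(J)=\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The blowups along $\m J$ and $\m J^q$ coincide, which gives the first formula. Since $J^q+\m^{qt}$ is a reduction of $(J+\m^t)^q$, Theorem~\ref{trunc} shows that $P(J^q,qt)=q^dP(J,t)$ for all integers $t\gg0$. This gives the second.

(b) By (a) and Theorem~\ref{trunc}, we have $a/q\ge\tau(J)$ if and only if $e(J^q+\m^a,R)=e(J^q,R)$. By Rees' theorem this means that $\m^a\subset\overline{J^q}$.

(c) The inclusion $J\subset\m^\delta$ gives $\tau(J)\ge\delta$. The module $J^v/J^{v+1}$ is generated in degree $\delta v$. So for $I=J$ and $t=\delta$, the sum in Lemma~\ref{count} is the dimension of the part of $S/J^n$ of degree less than $\delta n$. This dimension is $\lambda(R/\m^{\delta n})$. Hence $P(J,\delta)=e(\m^\delta,R)=e(J+\m^\delta,R)$, and $\tau(J)\le\delta$ by Theorem~\ref{trunc}.
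\end{proof}

\begin{remark}
The idea of passing to finite colength by adding high powers has a precedent in the L\^e-Iomdine formulas of Massey \cite[Chapter 4]{Ma}. There one adds high powers of linear forms to a function and obtains weighted sums of L\^e numbers, once the exponents exceed certain polar ratios. Theorem~\ref{trunc} is a statement of the same kind for ideals, with the exact range of validity. The induction in its proof follows the St\"uckrad-Vogel algorithm \cite{FOV}.
\end{remark}

\section{The key technical result}

We now prove the inequalities \eqref{intro}. The first step is a refinement of the inequality in Theorem~\ref{trunc}: the bound survives if we enlarge $I^n$ by a module of finite length and add that length to the left-hand side.

\begin{lemma}\label{enlarge}
Let $R$ be any Noetherian local ring of dimension $d$, let $t$ be a positive integer, and set $K=I+\m^t$. For each $n$, let $N_n\supset I^n$ be an ideal such that $N_n/I^n$ has finite length. Then
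\[
\lambda\big(R/(K^n+N_n)\big)+\lambda(N_n/I^n)\le P(I,t)\,\frac{n^d}{d!}+o(n^d).
\]
\end{lemma}

\begin{proof}
Let $T=H^0_\m(G)$ and choose $c$ with $T\cap\m^cG=0$. Fix $n$. For $0\le v<n$, let $U_v$ be the image of $N_n\cap I^v$ in $G_v$, and put $V_v=\m^{t(n-v)}G_v$. Then $\sum_v\lambda(U_v)=\lambda(N_n/I^n)$. In particular, $U_v\subset T_v$.

Since $\m^{t(n-v)}I^v\subset K^n$, the $v$-th factor of the $I$-adic filtration of $R/(K^n+N_n)$ is a quotient of $G_v/(U_v+V_v)$. The factors with $v\ge n$ vanish. Moreover,
\[
\lambda\big(G_v/(U_v+V_v)\big)+\lambda(U_v)=\lambda(G_v/V_v)+\lambda(U_v\cap V_v).
\]
Therefore
\[
\lambda\big(R/(K^n+N_n)\big)+\lambda(N_n/I^n)\le\sum_{v=0}^{n-1}\lambda(G_v/V_v)+\sum_{v=0}^{n-1}\lambda(T_v\cap V_v).
\]
The first sum is given by Lemma~\ref{count}. In the second, all terms with $v\le n-c$ vanish. As $T$ is a finitely generated graded module over $G/\m^cG$, the function $\lambda(T_v)$ is eventually a polynomial of degree less than $d$. So the second sum is $o(n^d)$.
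\end{proof}

\begin{theorem}[\bf Dominance]\label{dom}
Let $R$ be an equidimensional and universally catenary Noetherian local ring of dimension $d$, and let $I\subset J$ be proper ideals. For every real number $t\ge\tau(J)$,
\[
\sum_{i=0}^k c_i(I)\,t^{k-i}\ \ge\ \sum_{i=0}^k c_i(J)\,t^{k-i}\qquad\text{for } 0\le k\le d .
\]
\end{theorem}

\begin{proof}
By continuity we may assume that $t=a/q$ for positive integers $a$ and $q$. Corollary~\ref{tau}(a) gives $a\ge\tau(J^q)$ and $P_k(I^q,a)=q^kP_k(I,t)$, and likewise for $J$. Replacing $I$ and $J$ by their $q$-th powers, we may thus assume that $t$ is a positive integer. We may also assume that $\kappa$ is infinite. We use induction on $d$.

For $k=d$, Theorem~\ref{trunc} gives
\[
P(I,t)\ge e(I+\m^t,R)\ge e(J+\m^t,R)=P(J,t).
\]
This settles the case $d=0$. Now let $k<d$, let $x$ be a general element of $\m$, and set $R'=R/(x)$. By Lemma~\ref{bad} we have $t\ge\tau(JR')$. If $k\le d-2$, the assertion follows from Proposition~\ref{section}(b) and the induction hypothesis.

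It remains to treat $k=d-1$. Consider the ideals
\[
K_I=(I+\m^t)R'\subset K_J=(J+\m^t)R'
\]
and
\[
N_{I,n}=(I^n:\m^\infty)R'\subset N_{J,n}=(J^n:\m^\infty)R'.
\]
By Proposition~\ref{section}(a), we have $\lambda(N_{I,n}/I^nR')=\mu_I(n)$ and $\lambda(N_{J,n}/J^nR')=\mu_J(n)$. Hence
\begin{align*}
\lambda(R'/K_J^n)-\mu_J(n)
&\le\lambda\big(R'/(K_J^n+N_{J,n})\big)&&\text{since } J^nR'\subset K_J^n\cap N_{J,n}\\
&\le\lambda\big(R'/(K_I^n+N_{I,n})\big)&&\text{since } I\subset J\\
&\le P(IR',t)\frac{n^{d-1}}{(d-1)!}-\mu_I(n)+o(n^{d-1})&&\text{by Lemma~\ref{enlarge}.}
\end{align*}
Multiply by $(d-1)!/n^{d-1}$ and let $n\to\infty$. By Proposition~\ref{section}(b), the last line tends to
\[
P(IR',t)-\big(c_{d-1}(I,R')-c_{d-1}(I,R)\big)=P_{d-1}(I,t).
\]
Since $t\ge\tau(JR')$, Theorem~\ref{trunc} gives $e(K_J,R')=P(JR',t)$. So, in the same way, the left-hand side tends to $P_{d-1}(J,t)$. Thus $P_{d-1}(J,t)\le P_{d-1}(I,t)$.
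\end{proof}

\begin{remark}\label{lex}
Letting $t\to\infty$ shows that the multiplicity sequence of $I$ is lexicographically at least that of $J$. Theorem~\ref{dom} says considerably more. For instance, let $J=\m^\delta$ in a regular local ring of dimension $d\ge2$, so that $\tau(J)=\delta$. If $I\subset J$ has height $d-1$, the lexicographic comparison only requires $c_{d-1}(I)\ge1$. The theorem gives $\delta\,c_{d-1}(I)+c_d(I)\ge\delta^d$. The corresponding constraint for general $J$ is that a drop in any entry must be paid for by earlier entries, at the rate $\tau(J)$ per step.
\end{remark}

\section{Integral dependence}

We pass from Theorem~\ref{dom} to arbitrary weights by partial summation. Fix $t_0\ge\tau(J)$ and put $D_j=P_j(I,t_0)-P_j(J,t_0)$ and $D_{-1}=0$. Then $D_j\ge0$ and $c_j(I)-c_j(J)=D_j-t_0D_{j-1}$. So for real numbers $w_0,\dots,w_k$,
\begin{equation}\label{abel}
\sum_{i=0}^k w_i\big(c_i(I)-c_i(J)\big)=\sum_{j=0}^{k-1}(w_j-t_0w_{j+1})D_j+w_kD_k .
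\end{equation}

\begin{theorem}[\bf Integral Dependence]\label{ID}
Let $R$ be an equidimensional and universally catenary Noetherian local ring of dimension $d$, and let $I\subset J$ be proper ideals. Let $w_0,\dots,w_d$ be positive real numbers with $w_i>\tau(J)\,w_{i+1}$ for $0\le i<d$; for example, $w_i=t^{d-i}$ for some $t>\tau(J)$. Then $\sum_i w_ic_i(I)\ge\sum_i w_ic_i(J)$, and the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\sum_{i=0}^d w_ic_i(I)\le\sum_{i=0}^d w_ic_i(J)$;
\item $c_i(I)=c_i(J)$ for $0\le i\le d$;
\item $J$ is integral over $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{abel} with $k=d$ and $t_0=\tau(J)$. On the right-hand side, all coefficients are positive and all $D_j$ are nonnegative. This proves the inequality. It also shows that (1) forces every $D_j$ to vanish, which gives (2). Clearly (2) implies (1).

By Theorem~\ref{trunc}, condition (2) holds if and only if $e(I+\m^n,R)=e(J+\m^n,R)$ for $n\gg0$. By Rees' theorem this is equivalent to $J\subset\overline{I+\m^n}$ for $n\gg0$, which certainly follows from (3). Conversely, suppose that $f\in J\setminus\overline I$. By the valuative criterion \cite[6.8.3]{SH}, there is a discrete valuation $v$ centered on $\m$, defined modulo a minimal prime, with $v(f)<v(I)$. Then $f\notin\overline{I+\m^n}$ for all $n>v(f)$, so (2) fails.
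\end{proof}

The partial sums control integral dependence in each codimension. For related analytic statements see \cite{Ga}, and for the behavior of integral dependence under general hyperplane sections see \cite[Section 3]{CC}.

\begin{theorem}\label{codim}
Let $R$ and $I\subset J$ be as in Theorem~\ref{ID}, and let $0\le k\le d$. Suppose that $P_k(I,t)\le P_k(J,t)$ for one $t>\tau(J)$. Then $c_i(I)=c_i(J)$ for $i\le k$, and $J_\p$ is integral over $I_\p$ for every prime $\p$ of height at most $k$. If $k=d-1$, then
\[
\m^{\,c_d(I)-c_d(J)}J\subset\overline I .
\]
\end{theorem}

\begin{proof}
The equalities $c_i(I)=c_i(J)$ follow from \eqref{abel} with $w_i=t^{k-i}$ and $t_0=\tau(J)$. We deduce the other assertions from these equalities by induction on $d$. The case $k=d$ is Theorem~\ref{ID}.

Let $k=d-1$ and put $I_s=I+\m^sJ$, so that $I\subset I_{s+1}\subset I_s\subset J$. By the lexicographic comparison of Remark~\ref{lex}, all these ideals have the same $c_i$ for $i<d$, and
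\[
c_d(J)\le c_d(I_s)\le c_d(I_{s+1})\le c_d(I).
\]
Hence $c_d(I_s)=c_d(I_{s+1})$ for some $s\le c_d(I)-c_d(J)$. By Theorem~\ref{ID}, the ideal $I_{s+1}$ is a reduction of $I_s$. As $I_{s+1}\subset I+\m I_s$, Nakayama's Lemma shows that $I$ is a reduction of $I_s$. Thus $\m^sJ\subset\overline I$, which proves both assertions in this case.

Let $k\le d-2$. We may assume that $\kappa$ is infinite. Let $x$ be a general element of $\m$ and set $R'=R/(x)$. Suppose that $J_\p$ is not integral over $I_\p$ for a prime $\p$ of height at most $k$. Then $\dim R/\p\ge d-k$, so there is a prime $\q\supset\p+(x)$ with $\dim R/\q\ge d-k-1\ge1$. The height of $\q R'$ is at most $k$. By Proposition~\ref{section}(b) and the induction hypothesis, $J_\q^{n+1}\subset I_\q J_\q^n+xR_\q$ for some $n$. Since $\q\ne\m$, Proposition~\ref{section}(a) gives $J_\q^{n+1}\cap xR_\q=xJ_\q^{n+1}$. Therefore $J_\q^{n+1}=I_\q J_\q^n$ by Nakayama's Lemma. Localizing at $\p$ gives a contradiction.
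\end{proof}

Theorem~\ref{ID} also applies to ideals that are not nested and to modules.

\begin{corollary}
Let $R$ be an equidimensional and universally catenary Noetherian local ring.
\begin{enumerate}[\rm (a)]
\item Let $I$ and $J$ be any proper ideals and let $t>\tau(I+J)$. Then $\overline I=\overline J$ if and only if $P(I,t)+P(J,t)\le2P(I+J,t)$.
\item Let $M\subset N$ be submodules of a finitely generated free module $E$. Let $S$ be the localization of $\operatorname{Sym}(E)$ at its homogeneous maximal ideal, and let $t>\tau(NS)$. Then $N$ is integral over $M$ if and only if $P(MS,t)\le P(NS,t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{ID} to $I\subset I+J$ and to $J\subset I+J$. For (b), note that $S$ is equidimensional and universally catenary. The equality $N^{n+1}=MN^n$ in $\operatorname{Sym}_{n+1}(E)$, which defines integral dependence of modules, is equivalent to $(NS)^{n+1}=(MS)(NS)^n$. So Theorem~\ref{ID} applies.
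\end{proof}

\section{Multiplicity sequence and linear inequalities}

We complete the answer to Question~\ref{Q} by showing that the conditions on the weights cannot be relaxed.

\begin{theorem}\label{opt}
Let $R$ be a regular local ring of dimension $d\ge1$, let $t$ be a positive integer, and let $w_0,\dots,w_d$ be real numbers. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\sum_i w_ic_i(I)\ge\sum_i w_ic_i(J)$ for all proper ideals $I\subset J$ with $\tau(J)\le t$;
\item $w_d\ge0$ and $w_i\ge t\,w_{i+1}$ for $0\le i<d$.
\end{enumerate}
Moreover, the inequality in {\rm(1)} is strict for all such pairs with $J\not\subset\overline I$ if and only if all inequalities in {\rm(2)} are strict.
\end{theorem}

\begin{proof}
That (2) implies (1) follows from \eqref{abel} with $t_0=t$. The strict version follows from Theorem~\ref{ID}.

For the converse, let $x_1,\dots,x_d$ be a regular system of parameters. Put $J_0=0$ and $J_k=(x_1,\dots,x_k)^t$ for $1\le k\le d$. The ideal $J_k$ has height and analytic spread $k$. By Proposition~\ref{known}(a),(d), we have $c_k(J_k)=t^k$ and $c_i(J_k)=0$ for $i\ne k$. Thus $P(J_k,t)=t^d=e(J_k+\m^t,R)$, and $\tau(J_k)\le t$ by Theorem~\ref{trunc}.

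None of the inclusions $J_k\subset J_{k+1}$ and $\m^{t+1}\subset\m^t$ is a reduction. For these pairs, the difference of the two sides in (1) equals
\[
t^k(w_k-t\,w_{k+1})\qquad\text{and}\qquad\big((t+1)^d-t^d\big)w_d ,
\]
respectively. This proves the converse in both versions.
\end{proof}

By \eqref{abel}, condition (2) says that the inequality in (1) is a nonnegative combination of those in Theorem~\ref{dom}. Since $w_d>0$ and $w_{d-1}>t\,w_d$ cannot hold for all $t$, no fixed weights satisfy the conclusion of Theorem~\ref{ID} for all $J$.

The next example shows that $\tau(J)$ can be the exact threshold for an individual ideal that is not $\m$-primary. It also shows that $\tau(J)$ cannot be replaced by the largest degree of a generator.

\begin{example}
Let $R=\kappa[[x,y]]$ with $\kappa$ infinite, let $b\ge1$, and consider
\[
I=(x^2)\subset J=(x^2,xy^b).
\]
The ideal $J$ is not integral over $I$. By Proposition~\ref{known}, the multiplicity sequences are $(0,2,0)$ and $(0,1,2b)$. The Rees valuations of $\m J$ centered on $\m$ are the order valuation and the monomial valuation with $v(x)=b$ and $v(y)=1$. Hence $\tau(J)=2b$, and
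\[
P(I,t)-P(J,t)=t-\tau(J).
\]
So Theorem~\ref{dom} fails for every $t<\tau(J)$, and the criterion of Theorem~\ref{ID} fails for $t=\tau(J)$.
\end{example}

The proof of Theorem~\ref{dom} uses the inclusion $I^n:\m^\infty\subset J^n:\m^\infty$. We know of no substitute for it when two ideals are related by specialization. A positive answer to the following problem would strengthen the lexicographic semicontinuity of \cite{GG,CPU}.

\begin{problem}
In the setting of the principle of specialization of integral dependence \cite[4.4]{PTUV}, let $I_0$ be the ideal on the special fiber, and let $I_1$ be the ideal on the generic fiber localized along the section. Is $P_k(I_0,t)\ge P_k(I_1,t)$ for all $k$ and all $t\ge\tau(I_1)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicities of a bigraded ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

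\bibitem{AR} R. Achilles and S. Rams, \emph{Intersection numbers, Segre numbers and generalized Samuel multiplicities}, Arch. Math. \textbf{77} (2001), 391--398.

\bibitem{B} E. B\"oger, \emph{Eine Verallgemeinerung eines Multiplizit\"atensatzes von D. Rees}, J. Algebra \textbf{12} (1969), 207--215.

\bibitem{Ci} Y. Cid-Ruiz, \emph{Segre classes and integral dependence}, arXiv:2512.08863.

\bibitem{CC} Y. Cid-Ruiz and S. D. Cutkosky, \emph{Intersection product formulas and integral dependence}, arXiv:2611.06370.

\bibitem{CPU} Y. Cid-Ruiz, C. Polini, and B. Ulrich, \emph{Multidegrees, families, and integral dependence}, arXiv:2405.07000.

\bibitem{C} C. Ciuperc\u a, \emph{A numerical characterization of the $S_2$-ification of a Rees algebra}, J. Pure Appl. Algebra \textbf{178} (2003), 25--48.

\bibitem{DRT} S. Das, S. Roy, and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded ideals}, Int. Math. Res. Not. IMRN (2026), no.~10, rnag088.

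\bibitem{DRT2} S. Das, S. Roy, and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded modules}, arXiv:2605.14203.

\bibitem{FM} H. Flenner and M. Manaresi, \emph{A numerical characterization of reduction ideals}, Math. Z. \textbf{238} (2001), 205--214.

\bibitem{FOV} H. Flenner, L. O'Carroll, and W. Vogel, \emph{Joins and Intersections}, Springer, Berlin, 1999.

\bibitem{FJ} T. H. Freitas and V. H. Jorge P\'erez, \emph{On a question of Cid-Ruiz: positive results and counterexamples}, arXiv:2610.35281.

\bibitem{GG} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem{Ga} R. Gassler, \emph{Mixed Segre numbers and integral closure of ideals}, arXiv:alg-geom/9703018.

\bibitem{KV} D. Katz and J. Validashti, \emph{Multiplicities and Rees valuations}, Collect. Math. \textbf{61} (2010), 1--24.

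\bibitem{Ma} D. B. Massey, \emph{L\^e Cycles and Hypersurface Singularities}, Lecture Notes in Math. \textbf{1615}, Springer, Berlin, 1995.

\bibitem{PTUV} C. Polini, N. V. Trung, B. Ulrich, and J. Validashti, \emph{Multiplicity sequence and integral dependence}, Math. Ann. \textbf{378} (2020), 951--969.

\bibitem{R} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 8--17.

\bibitem{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
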